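\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\imp}{\mathbin{\rightarrow}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lp}{\mathcal{L}_{\mathrm{p}}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\QF}{\mathrm{QF}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\KC}{\mathrm{KC}}
\newcommand{\IPC}{\mathrm{IPC}}
\newcommand{\IQC}{\mathrm{IQC}}
\newcommand{\CQC}{\mathrm{CQC}}

\begin{document}

\title{Classification theorems for intermediate predicate logics\\ with Craig interpolation}
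\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of determining which intermediate predicate logics have Craig interpolation. We solve it for the logics that contain the constant domain axiom: exactly three of them have the property. Neither axiomatizability nor completeness is assumed. The proof combines amalgamation of models with the transport of a structure with witnesses along two embeddings of its chain of truth values. For expanding domains, we prove that no logic with interpolation has Dummett's logic as its propositional fragment, and that exactly six Kripke complete logics with interpolation have a propositional fragment other than $\IPC$ and $\KC$.
\end{abstract}

\section{Introduction}

In \cite{Maksimova77} Maksimova proved that exactly seven intermediate propositional logics have the Craig interpolation property. The corresponding classification for predicate logics is a long-standing open problem (see \cite{BGG18}). To state it, fix a first-order language with countably many predicate symbols of each arity $n \geq 0$, the connectives $\wedge,\vee,\imp,\bot$, both quantifiers, and no equality or function symbols. An {\em intermediate predicate logic}, or simply a {\em logic}, is a set $\LL$ of formulas that lies between intuitionistic logic $\IQC$ and classical logic $\CQC$ and is closed under Modus Ponens, Generalization, and substitution of formulas (possibly with extra free variables) for predicate symbols. The propositional formulas in $\LL$ form its {\em propositional fragment} $\Lp$. We say that $\LL$ has {\em interpolation} if, for all sentences $\alpha,\beta$ with $\alpha \imp \beta \in \LL$, there is a sentence $\theta$ such that $\alpha \imp \theta \in \LL$, $\theta \imp \beta \in \LL$, and every predicate symbol of $\theta$ occurs in both $\alpha$ and $\beta$.

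For $k \in \{0,1,2,\infty\}$, a {\em $k$-fork} is a poset consisting of a root and at most $k$ pairwise incomparable points above it, called {\em leaves}; there is no bound if $k = \infty$. We write
\begin{itemize} \setlength{\itemsep}{0pt}
\item $\F_k$ for the propositional logic of the $k$-forks,
\item $\QF_k$ for the logic of all Kripke models on $k$-forks,
\item $\CF_k$ for the logic of the Kripke models with constant domain on $k$-forks.
\end{itemize}
Thus $\QF_0 = \CF_0 = \CQC$. Maksimova's seven logics are $\F_0$, $\F_1$, $\F_2$, $\F_\infty$, intuitionistic logic $\IPC$, the logic $\KC = \IPC + (\neg p \vee \neg\neg p)$, and Dummett's logic $\LC = \IPC + (p \imp q) \vee (q \imp p)$.

Interpolation holds for $\CQC$ \cite{Craig57} and for $\IQC$ \cite{Schutte62}. Much of the later work concerns the constant domain axiom
\begin{equation}
\forall x\,(A \vee S(x)) \imp (A \vee \forall x\, S(x)). \tag{CD}
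\end{equation}
Ono \cite{Ono83} obtained positive results for some logics of finite height, among them $\CF_2$. Baaz and Lolic \cite{BL20} showed that the predicate logic of a finite Heyting algebra has interpolation if and only if its propositional logic does. Mints, Olkhovikov and Urquhart \cite{MOU13} showed that $\IQC + \CD$ lacks interpolation. These results concern single logics or finitely valued ones. Since adding axioms may restore interpolation, a counterexample for one logic does not settle the question for its extensions.

Our main result is the full analogue of Maksimova's theorem for constant domains: {\em the only logics that contain $\CD$ and have interpolation are $\CQC$, $\CF_1$ and $\CF_2$} (Theorem \ref{thm:main}). It covers logics that are Kripke incomplete or not recursively enumerable. It conflicts with the statement in \cite{KPT23} that the Gödel logic of $[0,1]$ has interpolation; Remark \ref{rem:conflict} lets the reader check this point directly.

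We then drop $\CD$. We show that no logic with propositional fragment $\LC$ has interpolation (Theorem \ref{thm:LC}). We also show that, among the Kripke complete logics whose fragment is neither $\IPC$ nor $\KC$, those with interpolation are exactly $\CQC$, $\CF_1$, $\CF_2$, $\QF_1$, $\QF_2$ and $\QF_\infty$ (Theorem \ref{thm:six}). The contribution in both classifications is that the lists are exhaustive. Two cases of the general problem are not settled here, both for logics without $\CD$: the fragments $\IPC$ and $\KC$, and the Kripke incomplete logics with fragment $\F_k$ that do not contain $\QF_k$.

The idea behind the central step is taken from Castaño, Díaz Varela and Savoy \cite[Lemma 2.7]{CDS24}. If the quantifiers of a chain-valued structure have witnesses, then they survive an embedding of the chain, even one that does not preserve infima and suprema. In \cite{CDS24} this is applied to partial embeddings of MV-chains and yields standard completeness for S5-modal \L ukasiewicz logic. We apply it to two embeddings of one chain, of which only the first preserves a certain supremum. The two images have the same theory, although an interpolant would have to separate them. To find both images inside an arbitrary logic we use interpolation itself, as an amalgamation principle that builds large models from small ones. This follows Maksimova's strategy in the propositional case.

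Our references are \cite{GSS09} for predicate Kripke semantics and \cite{CZ97} for propositional logics and Heyting algebras. We use freely the compactness and interpolation theorems of classical logic without equality. We also use the standard fact that a sentence true in the linear order $\omega + \omega^*$ is true in all sufficiently large finite linear orders.

\section{Logics with constant domains}

\subsection{Model-theoretic results}

This subsection collects the constructions of models needed later. After fixing the terminology, we derive an amalgamation principle from interpolation and use it to obtain all constant domain models on suitable finite frames. Then we introduce the structure with witnesses. The logics considered here need not contain $\CD$.

\subsubsection*{Basic notions and facts}

A {\em signature} is a finite set of predicate symbols. A {\em model} $\M$ is a Kripke model for some signature on a poset with root $r$; its domains $D_w$ are non-empty and increase with $w$. Classical structures are regarded as models with one world. If $\eta$ is a sentence with parameters from $D_r$, then $\|\eta\|$ is the set of worlds forcing $\eta$. We call $\eta$ {\em true} if $r \in \|\eta\|$, and {\em false} otherwise. The set of true sentences without parameters is $\Th(\M)$, and its part in a signature $\sigma$ is $\Th_\sigma(\M)$. The sets $\|\eta\|$ form a subalgebra $\Alg(\M)$ of the Heyting algebra of upsets of the frame. When the domain is constant, the quantifiers are computed as unions and intersections.

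We call $\M$ an {\em $\LL$-model} if every sentence of $\LL$ in its signature is true. This depends only on $\Th(\M)$. If $\LC \subseteq \LL$ and $\M$ is an $\LL$-model, then $\Alg(\M)$ is a chain. In a Heyting chain $u \imp v$ equals $1$ if $u \leq v$, and $v$ otherwise. Hence a strictly increasing map between Heyting chains that preserves the bounds is an embedding.

\begin{lemma} \label{lem:basic}
Let $\LL$ be a logic.
\begin{enumerate}[$(1)$] \itemsep0em
\item Let $\Gamma,\Delta$ be sets of sentences in some signature such that $\bigwedge \Gamma_0 \imp \bigvee \Delta_0 \notin \LL$ for all finite $\Gamma_0 \subseteq \Gamma$, $\Delta_0 \subseteq \Delta$. Then some $\LL$-model makes all of $\Gamma$ true and all of $\Delta$ false. If $\CD \in \LL$, there is one with constant domain. If $\QF_k \subseteq \LL$, there is one on a $k$-fork.
\item Classical structures are $\LL$-models. An $\LL$-model remains one if we drop or rename symbols, or interpret new symbols by formulas with parameters from $D_r$.
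\item Every sequence $(\M_n)$ of $\LL$-models of one signature has a {\em limit}: an $\LL$-model in which each sentence true (false) in almost all $\M_n$ is true (false).
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), add the sentences of $\LL$ to $\Gamma$ and apply the strong completeness of $\IQC$ for Kripke models, or that of $\IQC + \CD$ for models with constant domain (see \cite{Gornemann71} and \cite[Chapters 6 and 7]{GSS09}). Models on $k$-forks form an elementary class of two-sorted structures in which forcing is definable, so $\QF_k$ is strongly complete for them by compactness. Item (2) holds because $\LL \subseteq \CQC$ and $\LL$ is closed under substitution. Item (3) is an instance of (1).
\end{proof}

A {\em collapse} of $\M$ onto $\M'$ consists of a surjective p-morphism $c$ between the frames and surjections $D_w \to D'_{c(w)}$ that commute with the inclusions of domains and preserve and reflect the forcing of atoms. As there is no equality, a collapse preserves and reflects the forcing of all formulas.

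We say that $\M$ {\em agrees with} a classical structure $\J$ of signature $\sigma$ if $\Th(\J) \subseteq \Th(\M)$. In that case let $\M_w$ be the classical $\sigma$-structure on $D_w$ given by the atoms forced at $w$. For each $\sigma$-formula $\eta$, the closures of $\eta \vee \neg\eta$ and $\forall y\,\eta \vee \exists y\,\neg\eta$ are true in $\M$. By induction, $w$ forces $\eta(\bar d)$ if and only if $\M_w \vDash \eta(\bar d)$. It follows that $\Th(\M_w) = \Th(\J) = \Th_\sigma(\M)$ and that $\M_w \preccurlyeq \M_v$ for $w \leq v$, in the language without equality.

\subsubsection*{Amalgamation of models}

The next lemma is a form of the familiar passage from interpolation to Robinson consistency (compare \cite{Ono86}).

\begin{lemma} \label{lem:amalgam}
Let $\LL$ have interpolation, let $\M_1,\M_2$ be $\LL$-models of signatures $\tau_1,\tau_2$, and put $\sigma := \tau_1 \cap \tau_2$. If $\Th_\sigma(\M_1) \subseteq \Th_\sigma(\M_2)$, then there is an $\LL$-model $\M$ with $\Th(\M_1) \subseteq \Th(\M)$ and $\Th_{\tau_2}(\M) = \Th(\M_2)$.
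\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{lem:basic}(1), $\LL$ contains a sentence $\gamma_1 \imp (\gamma_2 \imp \delta)$, where $\gamma_i \in \Th(\M_i)$ and $\delta$ is false in $\M_2$. An interpolant between $\gamma_1$ and $\gamma_2 \imp \delta$ is true in $\M_1$, hence in $\M_2$. Then $\delta$ is true in $\M_2$, a contradiction.
\end{proof}

We say that $\M$ is obtained by {\em adjoining $\M_1$ to $\M_2$}. It can be taken in the special forms of Lemma \ref{lem:basic}(1). In particular, a classical structure $\J$ can be adjoined to any $\LL$-model that agrees with the reduct of $\J$ to the shared symbols, and the result agrees with $\J$. This condition holds automatically if no symbol is shared.

\begin{lemma} \label{lem:finite}
Let $\LL$ have interpolation and let $F$ be a finite rooted poset that validates $\Lp$. Then every model $\N$ on $F$ with constant domain is an $\LL$-model.
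\end{lemma}

\begin{proof}
Let $\J$ be the classical structure on the domain of $\N$ that has, for each symbol $P$ and each $u \in F$, a relation $P_u$ consisting of the tuples for which $u$ forces $P$. The forcing clauses give, for every formula $\eta$, a formula $\eta_u$ that expresses in $\J$ that $u$ forces $\eta$. For instance,
\[
(\alpha \imp \beta)_u := \bigwedge_{v \geq u} (\alpha_v \imp \beta_v), \qquad (\forall y\,\alpha)_u := \bigwedge_{v \geq u} \forall y\,\alpha_v.
\]
Consider also a model on $F$ that has one nullary symbol $p_U$ for each upset $U$, with $\|p_U\| = U$. It is an $\LL$-model because $F$ validates $\Lp$. Adjoin $\J$ to it and call the result $\M$.

The map $U \mapsto \|p_U\|$ embeds the algebra of upsets of $F$ into $\Alg(\M)$. For each world $w$, the set $\{U : w \Vdash p_U\}$ is therefore a prime filter, so it equals $\{U : c(w) \in U\}$ for a unique $c(w) \in F$. The map $c$ is monotone and sends the root to the root. If $c(w) \leq v$, then $w$ does not force $p_{\uparrow v} \imp p_{\uparrow v \setminus \{v\}}$, so $c(w') = v$ for some $w' \geq w$. Thus $c$ is a p-morphism.

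Interpret each $P(\bar x)$ in $\M$ by $\bigvee_{u \in F} (p_{\uparrow u} \wedge P_u(\bar x))$. Then
\[
w \Vdash \eta(\bar d) \quad \text{if and only if} \quad \M_w \vDash \eta_{c(w)}(\bar d).
\]
For atoms this holds because $P_u \subseteq P_v$ when $u \leq v$. The inductive steps for $\imp$ and $\forall$ use that $c$ is a p-morphism and that $\M_w \preccurlyeq \M_{w'}$ for $w \leq w'$; the other steps are immediate. Hence $\N$ has the same theory as a reduct of an $\LL$-model.
\end{proof}

\subsubsection*{A structure with witnesses}

For the rest of this section let $\J := \langle J, \leq, I\rangle$, where $J$ is the linear order $\omega + \omega^*$ and $I$ is its initial segment $\omega$. Let $a < t$ be the last two elements of $J$. Then $H := I \cup \{a,t\}$ is a complete Heyting chain of type $\omega + 2$.

Let $P$ be unary and $A$ nullary. We define an $H$-valued structure with domain $J$ by giving the values of the atoms:
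\[
f_A := a, \qquad f_P(d) := d \ \text{ if } d \in I, \qquad f_P(d) := t \ \text{ if } d \notin I.
\]
The value $f_\eta(\bar d) \in H$ of a $\{P,A\}$-formula $\eta(\bar x)$ is computed with the Heyting operations of $H$, reading the quantifiers as infima and suprema.

\begin{lemma} \label{lem:witness}
For every $\{P,A\}$-formula $\eta(y,\bar x)$ and every $\bar b$ in $J$, the set $\{f_\eta(d,\bar b) : d \in J\}$ has a least and a greatest element. Each $f_\eta$ is definable in $\J$ without parameters.
\end{lemma}

\begin{proof}
There is a least element because $H$ is well ordered. There is a greatest one if the set is finite, so suppose it is infinite. Fix $n \in I$ with $n \geq 1$. Infinitely many $d$ satisfy $f_\eta(d,\bar b) \geq n$, and only finitely many satisfy $f_P(d) < n$. Choose $d$ with $f_\eta(d,\bar b) \geq n$ and $f_P(d) \geq n$.

Let $h\colon H \to H$ fix the elements below $n$ and send the others to $t$. This is a Heyting homomorphism that preserves all infima and suprema. So the functions $h \circ f_\xi$ give the values of the formulas $\xi$ in a second $H$-valued structure. In that structure $P$ has the same value at $d$ as at $t$, so these two elements are interchangeable. Therefore $h(f_\eta(t,\bar b)) = h(f_\eta(d,\bar b)) = t$, that is, $f_\eta(t,\bar b) \geq n$. Since $n$ was arbitrary, $f_\eta(t,\bar b) \in \{a,t\}$, and the set has a greatest element.

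Definability follows by induction, since $H$, its operations, and the minima and maxima of definable families are definable in $\J$.
\end{proof}

Let $\M$ be a model with constant domain that agrees with $\J$. The quotient $\J^*$ of $\M_r$ by the congruence $x \leq y \wedge y \leq x$ is elementarily equivalent to $\J$, now with equality. The definitions of $I$, $H$ and $f_\eta$ yield $I^*$, $H^*$ and $f^*_\eta$ in $\J^*$. We keep the names $a,t$ for its last two elements, and we do not distinguish elements of $\M$ from their classes.

\begin{lemma} \label{lem:transport}
Let $\M$ be as above, with $P$ and $A$ in its signature. Let $e\colon H^* \to \Alg(\M)$ be a Heyting embedding such that $\|A\| = e(a)$ and $\|P(d)\| = e(f^*_P(d))$ for all $d$. Then a $\{P,A\}$-sentence $\theta$ is true in $\M$ if and only if $f_\theta = t$.
\end{lemma}

\begin{proof}
We show by induction that $\|\eta(\bar d)\| = e(f^*_\eta(\bar d))$. The recursive clauses for the connectives are first-order statements about $\J$, so they hold in $\J^*$, and $e$ preserves them. By Lemma \ref{lem:witness}, $\J$ also satisfies
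\[
f_{\exists y\,\eta}(\bar x) = \max_y f_\eta(y,\bar x), \qquad f_{\forall y\,\eta}(\bar x) = \min_y f_\eta(y,\bar x).
\]
These statements pass to $\J^*$ as well, and the monotone map $e$ preserves maxima and minima. This completes the induction. As $e$ is injective, $\theta$ is true exactly when $f^*_\theta = t$, which is equivalent to $f_\theta = t$.
\end{proof}

\subsection{Main classification theorem}

If $\LL$ has interpolation, so does $\Lp$, because the quantifiers in a sentence with only nullary symbols are vacuous. Thus $\Lp$ is one of Maksimova's seven logics. A single implication will exclude four of them in the presence of $\CD$. With $Q$ unary and $R$ nullary, put
\begin{align*}
\varphi &:= (A \imp \exists x\, Q(x)) \wedge \forall x \exists y\, \big[ (Q(x) \imp P(y)) \wedge ((A \imp P(y)) \imp A) \big], \\
\psi &:= \forall y\, \big[ (P(y) \imp R) \vee (A \imp P(y)) \big] \imp \big(A \vee (A \imp R)\big).
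\end{align*}
The common symbols are $P$ and $A$. As in the example of \cite{MOU13}, the derivation uses an instance of $\CD$ that mixes the two vocabularies. Related modal examples go back to Fine \cite{Fine79}.

\begin{lemma} \label{lem:derivation}
$\varphi \imp \psi \in \IQC + \CD$.
\end{lemma}

\begin{proof}
Assume $\varphi$ and the antecedent of $\psi$. Given $x$, take $y$ as in $\varphi$. If $P(y) \imp R$, then $Q(x) \imp R$. If $A \imp P(y)$, then $A$. Hence $\forall x\,(A \vee (Q(x) \imp R))$, and $\CD$ gives $A \vee \forall x\,(Q(x) \imp R)$. The second disjunct and $A \imp \exists x\,Q(x)$ yield $A \imp R$.
\end{proof}

\begin{lemma} \label{lem:wide}
If $\CD \in \LL$ and $\Lp \in \{\IPC, \KC, \F_\infty\}$, then $\LL$ does not have interpolation.
\end{lemma}

\begin{proof}
Suppose it does. Let $\theta$ be an interpolant for $\varphi \imp \psi$, and let $n \geq 2$ exceed the number of variables in $\theta$. Let $F_m$ be the fork with leaves $1,\ldots,m$, with a greatest point added if $\Lp = \KC$. Define models $\N$ on $F_n$ and $\N'$ on $F_{n+1}$, both with constant domain $\{0,\ldots,n\}$, by the same clauses: $A$ holds everywhere except at the root, $P(0)$ holds everywhere, and $\|P(i)\| = {\uparrow} i$ for $1 \leq i \leq n$. By Lemma \ref{lem:finite}, all their expansions are $\LL$-models.

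In $\N$ put $\|Q(0)\| := {\uparrow} 1$ and $\|Q(i)\| := {\uparrow} i$ for $i \geq 1$. Then $\|A\| = \|\exists x\,Q(x)\|$, and $A \imp P(i)$ is false for $i \geq 1$. So $\varphi$ is true, and hence so is $\theta$. In $\N'$ put $\|R\| := {\uparrow}\{1,\ldots,n\}$. The antecedent of $\psi$ is true, while $A$ and $A \imp R$ are false. So $\theta$ is false in $\N'$.

We reach a contradiction by showing that each subformula $\eta(\bar d)$ of $\theta$, with parameters for its free variables, is true in $\N$ if and only if it is true in $\N'$. Choose $i \in \{1,\ldots,n\}$ outside $\bar d$. At each of the worlds $i$ and $n+1$ of $\N'$, some elements satisfy $P$ and some do not. Identifying the elements of each kind collapses the submodels generated by these two worlds onto one and the same model, and $\bar d$ has the same image under both collapses. So $n+1$ forces $\eta(\bar d)$ if and only if $i$ does. Consequently, $\eta(\bar d)$ holds at all non-root worlds of $\N$ if and only if it holds at all non-root worlds of $\N'$. The two roots force the same atoms, and the claim follows by induction on $\eta$.
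\end{proof}

\begin{lemma} \label{lem:chain}
If $\CD \in \LL$ and $\Lp = \LC$, then $\LL$ does not have interpolation.
\end{lemma}

\begin{proof}
Suppose it does. Let $U_0 \subsetneq \dots \subsetneq U_n$ be the upsets of the $n$-element chain. Let $\N_n$ be the model on this chain with constant domain $\{0,\ldots,n\}$ in which $\leq$ is the usual order at every world and $\|T(i)\| = U_i$. These are $\LL$-models by Lemma \ref{lem:finite}. In all of them
\[
\forall x \forall y\,(x \leq y \imp (T(x) \imp T(y))), \quad \forall x\,((\forall y\; x \leq y) \imp \neg T(x)), \quad \forall x\,((\forall y\; y \leq x) \imp T(x))
\]
are true and $\exists x \exists y\,(\neg(x \leq y) \wedge (T(x) \imp T(y)))$ is false. A limit of the $\N_n$ agrees with $\langle J,\leq\rangle$, so we can adjoin $\J$ to it. We get an $\LL$-model $\M$ with constant domain that agrees with $\J$ and gives the four sentences the same truth values. Thus $d \mapsto \|T(d)\|$ is a strictly increasing map from $\J^*$ to the chain $\Alg(\M)$ that preserves the bounds. Its restriction $e_2$ to $H^*$ is a Heyting embedding.

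Interpret
\[
P(x) := I(x) \imp T(x), \qquad Q(x) := I(x) \wedge T(x), \qquad R := \exists x\,Q(x).
\]
The set $I^*$ has no greatest element, and it lies below the predecessor of $a$. Hence
\[
e_2(d) \subsetneq \|R\| \subsetneq e_2(a) \subsetneq e_2(t) \qquad \text{for all } d \in I^*.
\]
So we obtain a second Heyting embedding $e_1$ by putting $e_1(a) := \|R\|$ and $e_1 := e_2$ elsewhere. Let $\M^1$ and $\M^2$ be the $\LL$-models in which $A$ is interpreted by $R$ and by $T(a)$, respectively. Lemma \ref{lem:transport} applies to $\M^i$ and $e_i$, so $\M^1$ and $\M^2$ have the same $\{P,A\}$-theory.

In $\M^1$ the sentence $\varphi$ is true. Its first conjunct is clear. For the second, take $y := x$ if $x \in I^*$, and any $y \in I^*$ otherwise; then $\|Q(x)\| \subseteq \|P(y)\|$ and $\|A \imp P(y)\| = \|P(y)\| \subseteq \|A\|$. In $\M^2$ the sentence $\psi$ is false. Indeed, $P(y) \imp R$ is true for $y \in I^*$ and $P(y)$ is true for $y \notin I^*$, whereas $A$ and $A \imp R$ are false. Therefore $\varphi \imp \psi$ has no interpolant in $\LL$, a contradiction.
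\end{proof}

Only three propositional fragments remain, and each of them determines the logic.

\begin{theorem} \label{thm:main}
An intermediate predicate logic that contains $\CD$ has interpolation if and only if it is $\CQC$, $\CF_1$ or $\CF_2$.
\end{theorem}

\begin{proof}
For $k \leq 2$, $\CF_k$ is the predicate logic of the finite algebra of upsets of the fork with $k$ leaves, whose propositional logic is $\F_k$. So it has interpolation by the theorem of \cite{BL20} quoted in the introduction.

Conversely, let $\LL$ contain $\CD$ and have interpolation. By Maksimova's theorem and Lemmas \ref{lem:wide} and \ref{lem:chain}, $\Lp = \F_k$ for some $k \leq 2$. Lemma \ref{lem:finite} gives $\LL \subseteq \CF_k$.

Now let $\chi \notin \LL$ be a sentence, and let $\M$ be an $\LL$-model with constant domain in which $\chi$ is false. The algebra $\Alg(\M)$ validates $\F_k$. Its top is join-irreducible because $\M$ is rooted, so it is finitely subdirectly irreducible. By Jónsson's Lemma it is isomorphic to the algebra of upsets of a $k$-fork $F$. In particular it is finite, so the quantifiers of $\M$ are computed by finite joins and meets. The isomorphism therefore turns $\M$ into a model on $F$ with constant domain in which $\chi$ is false. Hence $\CF_k \subseteq \LL$.
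\end{proof}

\begin{remark} \rm \label{rem:conflict}
The conflict with \cite{KPT23} can be checked without amalgamation. Work in the Heyting chain $[0,1]$ with domain $J$. Put $P(n) = Q(n) = \frac12 - \frac1{n+2}$ for $n \in I$, put $P = 1$ and $Q = 0$ outside $I$, and put $R = \frac12$. For $A = \frac12$ the value of $\varphi$ is $1$, and for $A = \frac34$ the value of $\psi$ is $\frac34$. Both $\{P,A\}$-reducts are images of the structure of Lemma \ref{lem:witness} under embeddings of $H$, so they give the value $1$ to the same sentences. We make no claim about the expansion with $\Delta$ also treated in \cite{KPT23}.
\end{remark}

\section{Logics with expanding domains}

We now turn to logics that need not contain $\CD$. A failure of $\CD$ gives a model in which new elements appear, and Lemma \ref{lem:amalgam} lets us repeat that event as often as we wish. Over $\LC$ this leads to a contradiction. Over forks it produces every model.

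\subsection*{Logics with fragment $\LC$}

We distinguish two cases according to the following weakening of $\CD$:
\begin{equation}
\big(\neg\neg\forall x\,S(x) \wedge \forall x\,(A \vee S(x))\big) \imp (A \vee \forall x\,S(x)). \tag{wCD}
\end{equation}

\begin{lemma} \label{lem:weak}
If $\Lp = \LC$ and $\mathrm{wCD} \in \LL$, then $\LL$ does not have interpolation.
\end{lemma}

\begin{proof}
Suppose it does. We use Friedman's translation \cite{Friedman78}. For a nullary symbol $B$ not in $\alpha$, obtain $\alpha^B$ by replacing $\bot$ with $B$ and each atom $P(\bar x)$ with $P(\bar x) \vee B$. The translation preserves intuitionistic provability, and $B \imp \alpha^B \in \IQC$. Put
\[
\LL' := \{\alpha : \neg\neg B \imp \alpha^B \in \LL\}.
\]
The choice of the fresh symbol $B$ is immaterial. The set $\LL'$ contains $\IQC$ and $\LC$, and it is closed under Modus Ponens and Generalization. It is closed under substitution because $(\alpha[\beta/P])^B$ is equivalent to $\alpha^B[\beta^B/P]$. It contains $\CD$ by wCD, since $\neg\neg B$ implies $\neg\neg\forall x\,(S(x) \vee B)$.

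Let $\N$ be a model with constant domain on a finite chain. Add a greatest world at which all atoms hold, and let $B$ hold only there. The result is an $\LL$-model by Lemma \ref{lem:finite}. In it $\neg\neg B$ is true, and an old world forces $\alpha^B$ exactly when it forces $\alpha$ in $\N$. So $\LL'$ is valid in $\N$. It follows that $\LL' \subseteq \CQC$ and that the propositional fragment of $\LL'$ is $\LC$.

We show that $\LL'$ has interpolation, contrary to Lemma \ref{lem:chain}. Let $\alpha \imp \beta \in \LL'$, and let $\theta$ be an interpolant in $\LL$ for $(\neg\neg B \wedge \alpha^B) \imp \beta^B$. Substituting $P(\bar x) \vee B$ for each symbol $P \neq B$ does not change $\alpha^B$ or $\beta^B$, up to equivalence. So we may assume that $\theta$ is built from $\bot$, $B$ and formulas $P(\bar x) \vee B$ with $P$ common to $\alpha$ and $\beta$. Under the assumption $\neg\neg B$, every formula $\gamma^B \imp \bot$ is equivalent to $\bot$. By induction, under the same assumption, $\theta$ is equivalent either to $\bot$ or to some $\gamma^B$ with $\gamma$ in the common symbols. In the first case $\neg(\neg\neg B \wedge \alpha^B) \in \LL$, and substituting $\top$ for $B$ gives $\bot \in \LL$, which is impossible. In the second case $\gamma$ is an interpolant in $\LL'$.
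\end{proof}

\begin{lemma} \label{lem:notweak}
If $\Lp = \LC$ and $\mathrm{wCD} \notin \LL$, then $\LL$ does not have interpolation.
\end{lemma}

\begin{proof}
Suppose it does. With $U,V$ unary and $A,Y,Z$ nullary, put
\begin{align*}
\varphi' &:= \forall x\,(V(x) \vee Y) \wedge \big(\forall x\,(U(x) \vee Y) \imp A\big), \\
\psi' &:= \forall x\,(U(x) \vee Z) \imp \big(A \vee \forall x\,(V(x) \vee Z)\big).
\end{align*}
Assume $\varphi'$ and the antecedent of $\psi'$. Then $Z \imp Y$ yields $A$, and $Y \imp Z$ yields $\forall x\,(V(x) \vee Z)$. Hence $\varphi' \imp \psi' \in \LL$. Let $\theta$ be an interpolant in the symbols $U,V,A$. Let $s$ be the number of its subformulas, and put $n := s+2$.

Since $\mathrm{wCD} \notin \LL$, some $\LL$-model makes the antecedent of wCD true and both $A$ and $B := \forall x\,S(x)$ false. Some world $w$ fails to force $S(d)$ for some $d \in D_w$, and this world forces $A$ but not $B$. So $0 < \|B\| < \|A\| < 1$ in the chain of truth sets, and these inequalities determine the $\{A,B\}$-theory. Start with a model on a finite chain in which $1 > \|A_0\| > \dots > \|A_n\| > 0$. For each $j < n$ in turn, adjoin a copy of the previous model with $A,B,S$ renamed as $A_j,A_{j+1},S_j$. We obtain an $\LL$-model in which the same strict inequalities hold and the sentences
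\[
\forall x\,(A_j \vee S_j(x)), \qquad A_{j+1} \leftrightarrow \forall x\,S_j(x) \qquad (j < n)
\]
are true.

For $i < n$, let $U^i(x)$ and $V^i(x)$ be the conjunctions of the $S_j(x)$ with $i \leq j < n$ and $j$ even, respectively odd. Fix $d_0 \in D_r$. Let $\eta^i$ result from $\eta$ by substituting $U^i,V^i,A_i$ for $U,V,A$, substituting $A_{i+1}$ for $Y$ and $Z$, and replacing every free variable with $d_0$.

Let $i$ be even. Then $\forall x\,(V^i(x) \vee A_{i+1})$ is true, because $A_j$ implies $A_{i+1}$ for $j > i$. Moreover, $\forall x\,(U^i(x) \vee A_{i+1})$ implies $\forall x\,S_i(x)$, hence $A_{i+1}$, hence $A_i$. So $(\varphi')^i$ is true. For odd $i$, the same argument with $U$ and $V$ exchanged shows that $(\psi')^i$ is false. Therefore
\begin{equation} \label{eq:parity}
\theta^i \text{ is true if and only if } i \text{ is even}. \tag{$*$}
\end{equation}

We make three observations about $\{U,V,A\}$-formulas $\eta$.
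\begin{enumerate}[(a)] \itemsep0em
\item A world in $\|A_i\|$ forces $\eta^i$ if and only if it forces $\eta^0$. Indeed, it forces $A_0$, and it forces $\forall x\,S_j(x)$ for $j < i$.
\item If $w \notin \|A_i\|$, then $w$ forces $U^i(d)$ and $V^i(d)$ for all $d \in D_w$. So at $w$ each such $d$ is interchangeable with $d_0$ in formulas built from $U^i,V^i,A_i$.
\item If some $w \notin \|A_i\|$ forces $\eta^i$, then $\eta^i$ is true.
\end{enumerate}
We prove (c) by induction. Atoms, $\bot$, $\wedge$ and $\vee$ are clear, and $\exists$ follows from (b). For $\alpha \imp \beta$, use that $\|(\alpha \imp \beta)^i\|$ is $1$ or $\|\beta^i\|$. Suppose $w$ forces $(\forall y\,\alpha)^i$. Then $\alpha^i$ is true, so by (b) all instances of the universal formula hold at the worlds outside $\|A_i\|$. Also, $\|(\forall y\,\alpha)^i\|$ is not contained in $\|A_i\|$, so it contains $\|A_i\|$. Hence $(\forall y\,\alpha)^i$ is true.

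Let $X_i$ be the set of subformulas $\eta$ of $\theta$ with $\|A_i\| \subseteq \|\eta^0\|$. By (a)--(c), for subformulas of $\theta$:
\begin{itemize} \itemsep0em
\item $(\alpha \imp \beta)^i$ is true if and only if $(\alpha \imp \beta) \in X_i$ and either $\alpha^i$ is false or $\beta^i$ is true;
\item $(\forall y\,\alpha)^i$ is true if and only if $\forall y\,\alpha \in X_i$ and $\alpha^i$ is true;
\item $(\exists y\,\alpha)^i$ is true if and only if $\alpha^i$ is true.
\end{itemize}
For every $i$, the sentences $U^i(d_0)$ and $V^i(d_0)$ are true and $A_i$ is false. So the truth of $\theta^i$ depends only on $X_i$. Since $X_0 \subseteq \dots \subseteq X_{n-1}$ and $n = s+2$, two consecutive sets coincide. This contradicts \eqref{eq:parity}.
\end{proof}

The two lemmas together give the following result.

\begin{theorem} \label{thm:LC}
No intermediate predicate logic whose propositional fragment is $\LC$ has interpolation.
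\end{theorem}

\subsection*{The bounded height case}

From now on $k \in \{1,2,\infty\}$ and all models are on $k$-forks. By duplicating the root if necessary, we may assume that each has a leaf. Then $\neg\neg\eta$ is true exactly when $\eta$ holds at all leaves.

Let $\mathbf{G}_{m,n}$ be the model on the fork with leaves $1,\ldots,m$ whose domain is $\{1,\ldots,n\} \times \{0\}$ at the root and $\{1,\ldots,n\} \times \{0,1\}$ at each leaf. The predicate $C_i$ holds of the elements with first coordinate $i$, the predicate $S$ holds of those with second coordinate $0$, and the nullary symbol $B_j$ holds only at the leaf $j$.

\begin{lemma} \label{lem:growth}
Let $\LL \supseteq \QF_k$ have interpolation, with $\Lp = \F_k$ and $\CD \notin \LL$. Then $\mathbf{G}_{m,n}$ is an $\LL$-model for all positive integers $n$ and $m \leq k$.
\end{lemma}

\begin{proof}
Let $\mathbf{C}$ be the classical structure on $\{1,\ldots,n\}$ with $C_i = \{i\}$, and put $\sigma := \{C_1,\ldots,C_n,E\}$ with $E$ nullary. Call a model {\em good} if it agrees with $\mathbf{C}$, $E$ is false, and $\neg\neg E$ is true. The $\sigma$-reducts of all good models collapse onto one model on the two-element chain, so they have the same theory.

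Fix $i \leq n$. We claim that some good $\LL$-model makes
\[
\forall x\,(E \vee S_i(x)) \quad \text{and} \quad \neg\neg\exists x\,(C_i(x) \wedge \neg S_i(x))
\]
true. Take an $\LL$-model in which $\forall x\,(A \vee S(x))$ is true and both $A$ and $\forall x\,S(x)$ are false. Adjoin $\mathbf{C}$ and drop $A$. Then $S(d)$ is true for all $d \in D_r$, and some leaf has an element outside $S$. After permuting $C_1,\ldots,C_n$, this element is in $C_i$. Interpret $G := \exists x\,(C_i(x) \wedge \neg S(x))$ and $E := G \vee \neg G$. The model is now good. If $G$ holds at all leaves, take $S_i := S$.

Otherwise, the reduct to $\sigma \cup \{G\}$ collapses onto a constant domain model with two leaves, exactly one of which forces $G$. So its theory does not change if $G$ is reinterpreted as $\neg G$. Adjoin the copy of the model in which $G$ is so reinterpreted and $S$ is renamed $S'$. In the result, $C_i$ has an element outside $S$ at each leaf that forces $G$, and an element outside $S'$ at every other leaf. So $S_i := S \wedge S'$ proves the claim.

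Now take the model obtained from $\mathbf{G}_{m,n}$ by keeping only the elements of the root, dropping $S$, and putting $E := \bigvee_j B_j$. It is a good $\LL$-model by Lemma \ref{lem:finite}. Adjoin in turn the $n$ models of the claim, reduced to $\sigma \cup \{S_i\}$, and put $S := \bigwedge_i S_i$. In the result no $B_j$ is true, each leaf forces exactly one $B_j$, and each $B_j$ is forced at some leaf. All elements of the root satisfy $S$, and each $C_i$ has an element at the root and an element outside $S$ at every leaf. So the appropriate reduct collapses onto $\mathbf{G}_{m,n}$.
\end{proof}

\begin{theorem} \label{thm:fork}
Let $\LL \supseteq \QF_k$ have interpolation, with $\Lp = \F_k$ and $\CD \notin \LL$. Then $\LL = \QF_k$.
\end{theorem}

\begin{proof}
Let $X$ be the set of positive integers and $K := \{j \in X : j \leq k\}$. Let $\chi \notin \QF_k$ be a sentence. By the Löwenheim--Skolem theorem, $\chi$ is false in a countable model $\N$. Duplicating leaves, we may assume that the set of leaves of $\N$ is $K$ and that its domains are subsets of $X$.

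Choose a surjection $g$ from $X$ onto the root domain of $\N$, and a map $h\colon K \times X \to X$ such that the range of $h(u,\cdot)$ is the domain of the leaf $u$. Let $\mathbf{X}$ be the classical structure on $X$ with equality (denoted by a predicate $\approx$), the set $K$, the graphs of $g$ and $h$, and relations coding the domains and atoms of $\N$. For each formula $\eta(\bar x)$ there are formulas $\eta^{\mathrm{root}}(\bar x)$ and $\eta^{\mathrm{leaf}}(u,\bar x)$ that define in $\mathbf{X}$ its forcing at the root and at the leaf $u$.

In the $\LL$-model $\mathbf{G}_{m,n}$, with $m := \min\{k,n\}$, interpret
\begin{align*}
x \approx y &:= \textstyle\bigvee_{i \leq n} (C_i(x) \wedge C_i(y)), & K(x) &:= \textstyle\bigvee_{j \leq m} C_j(x), \\
T(x) &:= \textstyle\bigvee_{j \leq m} (C_j(x) \wedge B_j), & E &:= \textstyle\bigvee_{j \leq m} B_j,
\end{align*}
and keep only these four symbols and $S$. A limit of these models agrees with $\langle X,\approx,K\rangle$. Adjoin $\mathbf{X}$ to it and call the result $\M$. The quotients $\mathbf{X}_w := \M_w/{\approx}$, in the signature of $\mathbf{X}$, are elementarily equivalent to $\mathbf{X}$, and $\mathbf{X}_r \preccurlyeq \mathbf{X}_w$. Moreover, $\M$ inherits the following properties from the finite models.
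\begin{enumerate}[(a)] \itemsep0em
\item $E$ holds exactly at the leaves, and $S(d)$ is true for all $d \in D_r$.
\item At each leaf $w$, the predicate $T$ defines a single $\approx$-class $u_w$, which lies in $K$, and every $\approx$-class has an element outside $S$.
\item Every $u \in K$ of $\mathbf{X}_r$ equals $u_w$ for some leaf $w$.
\end{enumerate}
Indeed, (a) says that $E$ is false while $\neg\neg E$ and $\forall x\,(E \vee S(x))$ are true. Property (b) is expressed by a doubly negated sentence. Property (c) holds because $\exists x\,(K(x) \wedge \neg T(x))$ is false.

For a leaf $w$ and $d \in D_w$, put $\pi_w(d) := g(d)$ if $w \Vdash S(d)$, and $\pi_w(d) := h(u_w,d)$ otherwise, computing in $\mathbf{X}_w$. By (b), $\pi_w$ maps $D_w$ onto the domain that $\mathbf{X}_w$ assigns to $u_w$. By (a), it coincides with $g$ on $D_r$. For each symbol $P$ of $\N$ there is a formula $\lambda_P(\bar x)$, written with $S$, $T$ and the symbols of $\mathbf{X}$, that expresses $P^{\mathrm{leaf}}(u_w,\pi_w(\bar x))$ at every leaf $w$. Interpret
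\[
P(\bar x) := \Big(\bigwedge_i S(x_i) \wedge P^{\mathrm{root}}(g(\bar x))\Big) \vee \big(E \wedge \lambda_P(\bar x)\big).
\]
At a leaf the first disjunct implies the second, by persistence in $\N$. So, by induction on $\eta$, for every leaf $w$
\[
w \Vdash \eta(\bar d) \quad \text{if and only if} \quad \mathbf{X}_w \vDash \eta^{\mathrm{leaf}}(u_w,\pi_w(\bar d)).
\]
Let $\bar d$ be in $D_r$. By (c) and $\mathbf{X}_r \preccurlyeq \mathbf{X}_w$, all leaves of $\M$ force $\eta(\bar d)$ if and only if $\mathbf{X}_r \vDash \forall u\,(K(u) \imp \eta^{\mathrm{leaf}}(u,g(\bar d)))$. A second induction, which uses this for $\imp$ and $\forall$ and the surjectivity of $g$ for the quantifiers, gives
\[
r \Vdash \eta(\bar d) \quad \text{if and only if} \quad \mathbf{X}_r \vDash \eta^{\mathrm{root}}(g(\bar d)).
\]
Hence $\chi$ is false in an $\LL$-model, and $\chi \notin \LL$.
\end{proof}

Positive results of the next kind go back to Ono \cite{Ono83}. We include a proof to keep the classification self-contained, and claim no novelty for the statement.

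\begin{lemma} \label{lem:positive}
$\QF_1$, $\QF_2$ and $\QF_\infty$ have interpolation.
\end{lemma}

\begin{proof}
Suppose $\alpha \imp \beta \in \QF_k$ has no interpolant. Let $\tau_1,\tau_2$ be the signatures of $\alpha,\beta$, and put $\tau_0 := \tau_1 \cap \tau_2$. By Lemma \ref{lem:basic}(1), there is a model $\M_1$ in which $\alpha$ is true and every $\tau_0$-sentence that implies $\beta$ in $\QF_k$ is false. By the same lemma, there is a model $\M_2$ in which $\Th_{\tau_0}(\M_1)$ is true and $\beta$ is false. Let $\mathbf{R}_i$ be the classical structure on the root domain of $\M_i$ that has, for each $\tau_i$-formula $\eta(\bar x)$, a relation $[\eta]$ consisting of the tuples that make $\eta$ true.

We may assume that $\mathbf{R}_1$ and $\mathbf{R}_2$ have the same theory in their common symbols. To see this, suppose first that some $\tau_0$-sentence $\varepsilon := \forall \bar x\,(\eta \vee \neg\eta)$ is false in $\M_2$, and hence in $\M_1$. It holds at all leaves, so in both models $\gamma \imp \varepsilon$ is true exactly when $\gamma$ is false. Thus each classical sentence in the common symbols, written with $\wedge,\neg,\exists$, is expressed in both models by the same $\tau_0$-sentence. So one of the two complete theories contains the other, and they are equal.

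If there is no such $\varepsilon$, then $\M_2$ agrees with the classical $\tau_0$-structure at its root. Each sentence of $\Th_{\tau_0}(\M_2)$ holds at some leaf of $\M_1$, since otherwise its negation would be true in $\M_1$ and in $\M_2$. By compactness, $\{\alpha\} \cup \Th_{\tau_0}(\M_2)$ has a classical model. Taking it as $\M_1$, we again get equal theories.

By classical joint consistency, some structure $\mathbf{R}$ satisfies the theories of both $\mathbf{R}_1$ and $\mathbf{R}_2$. Regard the elements of its domain $D$ as constants. For $i = 0,1,2$, let $\Sigma_i$ be the set of $\tau_i$-sentences $\eta(\bar d)$ with $\mathbf{R} \vDash [\neg\neg\eta](\bar d)$. Then $\Sigma_i$ is consistent, is closed under classical consequence, and has at most $k$ completions. Indeed, these properties are expressed by universal sentences true in $\mathbf{R}_1$ or $\mathbf{R}_2$; for finite $k$, the last one says that among $k+1$ pairwise contradictory sentences one has its negation in $\Sigma_i$.

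Both $\Sigma_1$ and $\Sigma_2$ restrict to $\Sigma_0$, so their completions restrict exactly to the completions of $\Sigma_0$. We can therefore choose at most $k$ pairs $(t_1,t_2)$, where $t_i$ is a completion of $\Sigma_i$ and the two have the same restriction, so that every completion occurs. For $k = 2$, note that either $\Sigma_0$ is complete and all pairs are allowed, or each of its two completions extends uniquely on each side.

For each chosen pair, joint consistency gives a classical model of $t_1 \cup t_2$. As there is no equality, we may assume that its domain contains $D$. Place these models as leaves above a root with domain $D$ whose atoms are given by the relations $[P]$. Persistence holds because $[P] \subseteq [\neg\neg P]$. A $\tau_i$-sentence with constants from $D$ holds at all leaves exactly when it is in $\Sigma_i$. In $\mathbf{R}$ the operation $[\,\cdot\,]$ commutes with $\bot,\wedge,\vee,\exists$, and
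\[
[\gamma \imp \delta] \leftrightarrow \big(([\gamma] \imp [\delta]) \wedge [\neg\neg(\gamma \imp \delta)]\big), \qquad [\forall y\,\gamma] \leftrightarrow \big(\forall y\,[\gamma] \wedge [\neg\neg\forall y\,\gamma]\big).
\]
By induction, a $\tau_1$- or $\tau_2$-sentence $\eta(\bar d)$ is true in the new model if and only if $\mathbf{R} \vDash [\eta](\bar d)$. So $\alpha$ is true and $\beta$ is false, a contradiction.
\end{proof}

Recall that a logic is {\em Kripke complete} if it is the set of formulas valid on some class of posets equipped with increasing domains. We can now put the pieces together.

\begin{theorem} \label{thm:six}
Let $\LL$ be a Kripke complete intermediate predicate logic whose propositional fragment is neither $\IPC$ nor $\KC$. Then $\LL$ has interpolation if and only if it is one of the six distinct logics
\[
\CQC, \quad \CF_1, \quad \CF_2, \quad \QF_1, \quad \QF_2, \quad \QF_\infty.
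\]
\end{theorem}

\begin{proof}
These logics have interpolation by Theorem \ref{thm:main} and Lemma \ref{lem:positive}. They are distinguished by their fragments and by $\CD$.

Conversely, let $\LL$ have interpolation. If $\CD \in \LL$, apply Theorem \ref{thm:main}. Otherwise $\LL \neq \CQC$, so Maksimova's theorem and Theorem \ref{thm:LC} give $\Lp = \F_k$ with $k \in \{1,2,\infty\}$. Every rooted poset that validates $\F_k$ is a $k$-fork. Since $\LL$ is Kripke complete, it follows that $\QF_k \subseteq \LL$. Hence $\LL = \QF_k$ by Theorem \ref{thm:fork}.
\end{proof}

\end{document}
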